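\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{kor}[sat]{Corollary}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{sat*}{Theorem}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\CE}{\mathcal E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[]{The largest spectral gap of a planar graph of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest spectral gap of a planar graph of degree at most $d$ and diameter at least $D$ is $\kappa_d\big(\frac{\log D-\log\log D+O_d(1)}{D}\big)^2$, where $\kappa_3=\frac43$ and $\kappa_d=2$ for all $d\ge4$. This sharpens a theorem of Louder and Souto, who found the order of magnitude. Our estimates are uniform in the degree and cover the higher eigenvalues. We also show that the least mixing time of the lazy random walk on such a graph is asymptotic to $D^2/\log D$.
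\end{abstract}
\maketitle

\section{}

This note determines how large the eigenvalues $0=\lambda_0(X)<\lambda_1(X)\le\lambda_2(X)\le\cdots$ of the combinatorial Laplacian can be for a planar graph $X$ of large diameter. Graphs are finite, simple and, unless we say otherwise, connected. For $d\ge3$ let $\Lambda_k(d,D)$ be the supremum of $\lambda_k(X)$ over planar graphs of degree at most $d$ and diameter at least $D$.

Louder and Souto \cite{LS} proved that $\Lambda_1(d,D)\le C_d(\log D/D)^2$, and that a sequence of triangulations of $\BS^2$ of bounded degree attains this order of magnitude. Lee and Qin \cite{LQ} gave simpler examples, of degree five. We find the optimal constant, the second order term, and the dependence on $d$ and $k$. Throughout the paper $d\ge3$, $k\ge1$ and $D\ge2k$ are integers, and
$$s=\frac Dk,\qquad W=\log(ds),\qquad \kappa_d=\begin{cases}4/3&\text{if }d=3,\\ 2&\text{if }d\ge4.\end{cases}$$

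\begin{sat}\label{upper}
There is an absolute constant $C$ such that every planar graph $X$ of degree at most $d$ and diameter at least $D$ satisfies
$$s\sqrt{\lambda_k(X)/\kappa_d}\le W-\log W+C\left(1+\frac{W^2}s\right).$$
\end{sat}

Both main terms are optimal:

\begin{sat}\label{lower}
For all $d,k,D$ there is a planar graph $X$ of degree at most $d$ and diameter at least $D$ with
$$s\sqrt{\lambda_k(X)/\kappa_d}\ge W-\log W-60\left(1+\frac{W^2}s\right).$$
If $d\ge7$, then $X$ can be taken to be a triangulation of $\BS^2$.
\end{sat}

\begin{kor}\label{fixed}
We have $\Lambda_k(d,D)=(\kappa_d+o(1))(W/s)^2$ as $W/s\to0$, uniformly in all three parameters. For fixed $d$ and $D\to\infty$,
$$\Lambda_1(d,D)=\kappa_d\left(\frac{\log D-\log\log D+O_d(1)}D\right)^2.$$
\end{kor}

\begin{bem}
The number $7$ in Theorem \ref{lower} cannot be lowered. A triangulation of degree at most $6$, built from equilateral triangles, is a non-negatively curved Alexandrov surface. Its balls are uniformly doubling by the Bishop--Gromov inequality, so tent functions centered at the two ends of a diameter give $\lambda_1=O(D^{-2})$.
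\end{bem}

If $\log d$ is comparable to $s$ or larger, then the error terms above dominate. The proofs still give the order of magnitude, with no restriction on the degree:

\begin{sat}\label{order}
For all $d,k,D$ we have $\Lambda_k(d,D)\approx\min\{1,W/s\}^2$, with absolute implied constants.
\end{sat}

We do not determine the bounded term in Corollary \ref{fixed}, nor the leading constant when $W/s$ stays away from $0$.

The motivation for \cite{LS} was a question of Benjamini and Curien \cite{BC}: must the mixing time of a planar graph of bounded degree be at least of order $(\diam X)^2$? Let $\tau(X)$ be the total variation mixing time, with threshold $\frac14$, of the lazy simple random walk. Let $T(d,D)$ be its minimum over planar graphs of degree at most $d$ and diameter at least $D$. For large fixed $d$, the bounds in \cite{LS} place $T(d,D)$ between constant multiples of $D^2/\log^2D$ and $D^2/\log D$. One can see from the Varopoulos--Carne inequality \cite[Chapter 13]{LP} and the eigenvalue bound of Spielman and Teng \cite{ST} that the second order is the correct one. Here too we find the constant:

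\begin{sat}\label{mix}
Let $W=\log(dD)$. If $D/W$ exceeds an absolute constant, then
$$T(d,D)=\frac{D^2}{W}\left(1+O\left(W^{-1/2}+(W/D)^{1/3}\right)\right),$$
with an absolute implied constant. The upper bound is realized by series--parallel graphs.
\end{sat}

In particular, the answer to the question is negative already for graphs of degree $3$ and treewidth $2$.

\begin{bem}
As the proofs will show, Theorem \ref{upper} holds with the same $\kappa_d$ for graphs embeddable in any fixed closed surface. Theorems \ref{order} and \ref{mix} hold for any proper minor-closed class containing the planar graphs. The unspecified constants then depend on the surface or the class.
\end{bem}

Let us outline the arguments and their sources. For Theorem \ref{upper} we use exponential test functions, as Brooks \cite{Brooks} did for manifolds, to obtain a sharp diameter bound of Alon--Milman type \cite{AM}. As in \cite{LS}, this is then compared with an upper bound for the volume. The constant $2$ is the edge density of bipartite planar graphs. The constant $\frac43$ comes from a bounded correction to the distance function.

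The graphs in Theorem \ref{lower} are discrete versions of the surfaces of revolution in \cite{LS}. They are tubes of square or hexagonal lattice whose circumference grows exponentially, one unit at a time. When the circumference can grow no further, the degrees grow instead. Following \cite{LS,LQ}, we split a function into its averages over the levels and a remainder. The averages are handled by the weighted Hardy inequality, which loses no constant factor for exponential weights.

The lower bound in Theorem \ref{mix} uses the forward and backward martingales of Lyons and Zheng \cite{LZ}, which Peyre \cite{Peyre} applied to the Varopoulos--Carne bound. The examples are modelled on the pumpkin chains of \cite{KKMM}, with vertices of high degree replaced by binary trees, a device also used in \cite{KS}. Their mixing time is controlled by the concentration of a hitting time, as in \cite{PS}.
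\smallskip

\noindent{\bf Notation:} We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. The constant $C$ may change from line to line but never depends on $d$, $k$ or $D$. The number of vertices of $X$ is $\vol X$. Logarithms are natural.

\section{}

This section collects the tools we need.

\subsection{}
For $f:V(X)\to\BR$ set $\|f\|^2=\sum_xf(x)^2$ and
$$\CE(f)=\sum_{xy\in E(X)}(f(x)-f(y))^2,$$
each edge being counted once. The $\lambda_k(X)$ are the minimax values of $\CE(f)/\|f\|^2$. Hence adding edges does not decrease $\lambda_k$. If $\CE(f)\ge\lambda\|f\|^2$ on a hyperplane, then $\lambda_1\ge\lambda$. If $f_0,\dots,f_k$ have pairwise disjoint and non-adjacent supports and $\CE(f_i)<\lambda\|f_i\|^2$ for all $i$, then $\lambda_k<\lambda$.

A path or a cycle with $n$ vertices has $\lambda_1\ge4\sin^2\frac\pi{2n}\ge4/n^2$. On such a graph we therefore have
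\begin{equation}\label{poincare}
\min_{c\in\BR}\|f-c\|^2\le\frac{n^2}4\CE(f).
\end{equation}

\subsection{}
For planar graphs and $k=1$, the following result is due to Spielman and Teng \cite{ST}. See \cite{KS} for recent improvements in the dependence on the class.

\begin{sat*}[Kelner--Lee--Price--Teng {\cite[Theorem 1.2]{KLPT}}]
For every proper minor-closed class there is $C$ such that every member $X$ of degree at most $d$ satisfies, for $1\le k<\vol X$,
\begin{equation}\label{klpt}
\lambda_k(X)\le C\frac{dk}{\vol X}.
\end{equation}
\end{sat*}

In such a class we also have $|E(X)|\lesssim\vol X$, by a theorem of Mader \cite{Mader}. If $\diam X\ge2k$, then $\vol X>2k$, and taking the trace of the Laplacian gives
\begin{equation}\label{trace}
\lambda_k(X)\le\frac{2|E(X)|}{\vol X-k}\lesssim1.
\end{equation}

\subsection{}
The next lemma is the discrete form of Muckenhoupt's criterion \cite{Muckenhoupt,Miclo}. We include the proof because the constant matters.

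\begin{lem}\label{hardy}
Let $v_t,r_t>0$ for $0\le t<N$, and put $A_t=\sum_{u\le t}v_u$ and $R_t=\sum_{u\ge t}r_u$. Suppose that $A_tR_t\le B$ for all $t$. Then every sequence $F_0,\dots,F_N$ with $F_N=0$ satisfies
$$\sum_{t<N}v_tF_t^2\le4B\sum_{t<N}\frac{(F_{t+1}-F_t)^2}{r_t}.$$
\end{lem}

\begin{proof}
Comparison with integrals gives $\sum_{u\ge t}r_uR_u^{-1/2}\le2R_t^{1/2}$ and $\sum_{t\le u}v_tA_t^{-1/2}\le2A_u^{1/2}$. Put $\epsilon_u=(F_{u+1}-F_u)^2/r_u$. By Cauchy--Schwarz,
$$F_t^2\le2R_t^{1/2}\sum_{u\ge t}R_u^{1/2}\epsilon_u\le2B^{1/2}A_t^{-1/2}\sum_{u\ge t}R_u^{1/2}\epsilon_u.$$
Hence $\sum_tv_tF_t^2\le4B^{1/2}\sum_u(A_uR_u)^{1/2}\epsilon_u\le4B\sum_u\epsilon_u$.
\end{proof}

\section{}\label{sec:upper}

Here we prove Theorem \ref{upper} and the upper bound in Theorem \ref{order}. Fix a geodesic $p_0,\dots,p_D$ in $X$, and let $\delta$ be the distance from $p_0$.

\subsection{}
If $F:\BR\to\BR$ has Lipschitz constant $\Lip(F)<\infty$, let $F^*(t)$ be its Lipschitz constant on $[t-2,t+2]$. Let $\kappa\ge1$ be real and let $b\ge0$ be an integer. We call $h:V(X)\to\BR$ a {\em $(\kappa,b)$-height} if $|h-\delta|\le\frac12$ and, for every such $F$,
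\begin{equation}\label{height}
\CE(F\circ h)\le\kappa\sum_{x\in V(X)}F^*(h(x))^2+\kappa b\Lip(F)^2.
\end{equation}

\begin{lem}\label{heights}
\begin{enumerate}
\item If $\kappa$ is an integer and every bipartite subgraph $Y$ of $X$ has at most $\kappa(\vol Y+b)$ edges, then $\delta$ is a $(\kappa,b)$-height. Here $Y$ need not be connected.
\item If $X$ has degree at most $3$, then it has a $(\frac43,0)$-height.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only the edges on which $\delta$ is not constant contribute to $\CE(F\circ\delta)$, and they form a bipartite graph. By the defect form of Hall's theorem, all but at most $\kappa b$ of them can be assigned to one of their endpoints so that no vertex receives more than $\kappa$ edges. An edge assigned to $x$ contributes at most $F^*(\delta(x))^2$. An unassigned edge contributes at most $\Lip(F)^2$.

(2) For an edge $e=xy$ put $m_e=\frac12(\delta(x)+\delta(y))$. Let $h(x)$ be the mean of the numbers $m_e$ with $e\ni x$. There are at most three of them, and they lie in $[\delta(x)-\frac12,\delta(x)+\frac12]$. So $|h-\delta|\le\frac12$ and
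$$\sum_{e\ni x}(h(x)-m_e)^2\le\frac23;$$
by convexity it suffices to check this when each $m_e$ is an endpoint of the interval. Now sum over all edges the inequality
\[
\big(F(h(x))-F(h(y))\big)^2\le2\sum_{z\in\{x,y\}}F^*(h(z))^2(h(z)-m_e)^2.\qedhere
\]
\end{proof}

By Euler's formula, (1) applies to planar graphs with $\kappa=2$ and $b=0$, and to graphs of Euler genus at most $b$ with $\kappa=2$. In a proper minor-closed class it applies with $b=0$ and with $\kappa$ depending only on the class.

\subsection{}
The following estimate uses nothing about $X$ except the existence of a height.

\begin{prop}\label{growth}
Suppose that $X$ has a $(\kappa,b)$-height $h$. Define $\mu,\nu>0$ by $\lambda_k(X)=\kappa\mu^2$ and $\mu=\nu e^{2\nu}$. Then
$$\nu s\le\log\left(1+\frac{\nu\vol X}k\right)+4+(2b+13)\nu.$$
\end{prop}

\begin{proof}
Put $q=\lceil1/\nu\rceil+b+3$ and $\ell_0=2q+2/\nu+4$. Let $n(a,a')$ be the number of vertices with $a<h(x)<a'$. Starting from $a_0=0$, define $a_i=a_{i-1}+\ell_i$ for $i=1,\dots,k$, where $\ell_i$ is the least integer $\ell\ge\ell_0$ with
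\begin{equation}\label{light}
\nu\,n(a_{i-1},a_{i-1}+\ell)<e^{\nu(\ell-\ell_0)}.
\end{equation}
Either $\ell_i-1<\ell_0$, or \eqref{light} fails for $\ell_i-1$. In both cases
$$e^{\nu(\ell_i-1-\ell_0)}\le1+\nu\,n(a_{i-1},a_i).$$
We claim that $a_k>D$. Granting this, averaging over $i$ and using convexity gives $e^{\nu(s-1-\ell_0)}\le1+\nu\vol X/k$. The proposition follows because $\ell_0+1\le4/\nu+2b+13$.

Suppose then that $a_k\le D$. For $1\le i\le k$ put $u_i=\ell_i/2-1/\nu-2$, so that $2(u_i-q)=\ell_i-\ell_0\ge0$, and define
$$\phi_i(t)=\begin{cases}1&\text{if }t\le q,\\ e^{-\nu(t-q)}&\text{if }q\le t\le u_i,\\ e^{-\nu(u_i-q)}\max\{0,1-\nu(t-u_i)\}&\text{if }t\ge u_i.\end{cases}$$
This function is $\nu$-Lipschitz and vanishes for $t\ge\ell_i/2-2$. Let $\psi_i(t)=\phi_i(\min\{t,u_i\})$. Then $|\phi_i'|\le\nu\psi_i$ and $\log\psi_i$ is $\nu$-Lipschitz, so $\phi_i^*\le\nu e^{2\nu}\psi_i=\mu\psi_i$. Consequently the function $(\phi_i^*)^2-\mu^2\phi_i^2$
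\begin{itemize}
\item is everywhere at most $\mu^2e^{-\nu(\ell_i-\ell_0)}$,
\item equals $-\mu^2$ for $t\le q-2$, and
\item vanishes for $t\ge\ell_i/2$.
\end{itemize}
Put $\phi_0=\phi_{k+1}=1$. For $0\le i\le k$ let $F_i(t)=\phi_i(a_i-t)$ for $t\le a_i$, and $F_i(t)=\phi_{i+1}(t-a_i)$ for $t\ge a_i$. Consider
$$\Sigma_i=\sum_x\left(F_i^*(h(x))^2-\mu^2F_i(h(x))^2\right).$$
If $i<k$, then the vertices $p_{a_i+j}$ with $1\le j\le q-3$ satisfy $0<h-a_i\le q-2$. By \eqref{light} and the three properties above, the vertices with $h>a_i$ therefore contribute to $\Sigma_i$ less than
$$-\mu^2(q-3)+\mu^2/\nu\le-b\mu^2.$$
If $i>0$, the same holds for the vertices with $h<a_i$. All remaining terms are negative. Thus $\Sigma_i<-b\mu^2$ for every $i$, and by \eqref{height} the functions $f_i=F_i\circ h$ satisfy
$$\CE(f_i)-\lambda_k(X)\|f_i\|^2\le\kappa\Sigma_i+\kappa b\nu^2<0.$$
The supports of the $F_i$ are at mutual distance at least $4$, while $h$ changes by at most $2$ along an edge. So $f_0,\dots,f_k$ have disjoint and non-adjacent supports, and the minimax principle gives the contradiction $\lambda_k(X)<\lambda_k(X)$.
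\end{proof}

\subsection{}
We now bring in the volume bound.

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{heights}, Proposition \ref{growth} applies with $\kappa=\kappa_d$. We have $\nu\le\mu\lesssim1$ by \eqref{trace}, and $\vol X/k\lesssim d/\nu^2$ by \eqref{klpt}. Hence $y=\nu s$ satisfies
$$y\le\log(d/\nu)+C=W-\log y+C.$$
If $y\ge W/2$, this gives $y\le W-\log W+C$. If $y<W/2$, the same bound holds because $\log W\le W/2$. Since $\nu$ is bounded and $W>1$, we conclude that
\[
\mu s=ye^{2\nu}\le y+\frac{Cy^2}s\le W-\log W+C\left(1+\frac{W^2}s\right).\qedhere
\]
\end{proof}

We also obtain $\mu s\lesssim y\lesssim W$. Together with \eqref{trace}, this is the upper bound in Theorem \ref{order}. The argument applies unchanged to a fixed surface or a proper minor-closed class, with the values of $\kappa$ and $b$ listed after Lemma \ref{heights}.

\section{}

The lower bounds for $\Lambda_k$ come from the following statement, which is proved in section \ref{sec:gap}.

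\begin{prop}\label{examples}
For all $d\ge3$, $k\ge1$ and real $L\ge30$ there is a planar graph $X$ of degree at most $d$ with
$$\lambda_k(X)\ge\frac{\kappa_d}{4L^2},\qquad\frac{\diam X}k\ge2L\log(dL)-16L-4\log d.$$
If $d\ge7$, then $X$ can be taken to be a triangulation of $\BS^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $y=W-\log W-60(1+W^2/s)$. If $y\le0$, any sufficiently large $L$ will do. Otherwise $0<y\le W$ and $s>60W$, so $L=s/(2y)$ is at least $30$. The corresponding graph has $\lambda_k(X)\ge\kappa_d(y/s)^2$. Since $\log(dL)\ge W-\log W-1$, we also have
\[
\frac{\diam X}k\ge\frac sy(W-\log W-9)-4W\ge s+\frac{60W^2}y-4W\ge s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Only the lower bound remains. Take $L=\max\{e^{16},2s/W\}$. Then $\log(dL)\ge W-\log W\ge W/2$, so $\diam X/k\ge L\log(dL)\ge s$. Moreover $\lambda_k(X)\ge1/(3L^2)\approx\min\{1,W/s\}^2$.
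\end{proof}

\section{}\label{sec:tower}

We now build the graph $Y$ from which the examples are assembled. Fix $d$ and $L\ge30$, and write $\kappa=\kappa_d$.

A {\em tower} is a graph whose vertices are partitioned into {\em levels} $V_0,\dots,V_N$ so that each edge joins two consecutive levels. The edges between $V_t$ and $V_{t+1}$ form {\em layer} $t$. We use four small towers, with first level $\{a_i\}$ and last level $\{b_i\}$:
\begin{itemize}
\item $\sM_w$ is the matching with edges $a_1b_1,\dots,a_wb_w$;
\item $\sZ_w$ is the cycle $a_1b_1a_2b_2\cdots a_wb_w$;
\item $\sP_w$ is the path $b_1a_1b_2\cdots a_{w-1}b_w$, whose levels have sizes $w-1$ and $w$;
\item $\sZ_{w,m}$ is obtained from $\sZ_w$ by replacing each edge by $m$ paths of length two. It has two layers, and its middle level has size $2mw$.
\end{itemize}
Each can be drawn on a cylinder with its levels on parallel circles, and with the $a_i$ and the $b_i$ in cyclic order. We concatenate towers by identifying the last level of one with the first level of the next, respecting the indices. The result is again drawn on a cylinder, and is therefore planar.

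Let $w_*=\lfloor L/6\rfloor$. For $4\le w\le w_*$ let $j_w$ be the largest integer with $2j_w+3\le L/(w+1)$. Since $w_*+1\le L/5$, we have $j_w\ge1$. Define a tower with $2j_w$ layers by
$$\sS_w=\begin{cases}\sP_w\,\sM_w\,(\sZ_w\sM_w)^{j_w-1}&\text{if }d=3,\\ \sP_w\,(\sZ_w)^{2j_w-1}&\text{if }d\ge4.\end{cases}$$
Next put $\beta=(1-2/L)^{-1}$, $y_i=3\beta^i-\frac32$ and $m_i=\lceil y_i\rceil$, and observe that
\begin{equation}\label{rec}
L(y_i-y_{i-1})=2y_i+3.
\end{equation}
Let $I$ be the number of integers $i\ge1$ with $14\beta^i\le d$. For these $i$ we have $4m_i+4\le12\beta^i+2\le d$. Finally, let
$$Y=\sS_4\sS_5\cdots\sS_{w_*}\,\sZ_{w_*,m_1}\cdots\sZ_{w_*,m_I},$$
and denote its levels by $V_0,\dots,V_N$. Set $v_t=|V_t|$. If layer $t$ is a copy of $\sP_w$, set $r_t=2/w$. Otherwise let $r_t$ be the reciprocal of the number of edges in layer $t$. Define $A_t$ and $R_t$ as in Lemma \ref{hardy}.

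\begin{lem}\label{profile}
We have $N\ge L\log(dL)-8L-2\log d$, and $A_tR_t\le L^2/\kappa$ for all $t<N$.
\end{lem}

\begin{proof}
Since $2j_w>L/(w+1)-5$, the towers $\sS_w$ have together at least $L\log(L/30)-L$ layers. Since $\log\beta\le2/(L-2)$, we have
$$2I\ge(L-2)\log(d/14)-2\ge(L-2)\log d-L\log14.$$
The first claim follows because $1+\log30+\log14<8$.

Summing over the layers $t$ of $\sS_w$ we get $\sum v_t\le2j_ww\le L$. The sum of the $r_t$ is $(3j_w+3)/(2w)$ if $d=3$, and $(2j_w+3)/(2w)$ if $d\ge4$. In both cases
$$\sum r_t\le\frac{2j_w+3}{\kappa w}\le\frac L\kappa\left(\frac1w-\frac1{w+1}\right).$$
Summing over the two layers of $\sZ_{w_*,m_i}$ and using \eqref{rec}, we get
\begin{align*}
\sum v_t&=(2m_i+1)w_*\le Lw_*(y_i-y_{i-1}),\\
\sum r_t&=\frac1{m_iw_*}\le\frac L{2w_*}\left(\frac1{y_i}-\frac1{y_{i+1}}\right).
\end{align*}
These bounds telescope. If $t$ is a layer of $\sZ_{w_*,m_i}$, then $A_t\le Lw_*y_i$ and $R_t\le L/(2w_*y_i)$. If $t$ is a layer of $\sS_w$, then $A_t\le Lw$, and $R_t\le L/(\kappa w)$ because $2w_*y_1\ge\kappa(w_*+1)$. In either case $A_tR_t\le L^2/\kappa$.
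\end{proof}

\section{}\label{sec:gap}

Proposition \ref{examples} rests on a Poincar\'e inequality for $Y$.

\begin{lem}\label{dirichlet}
If $f:V(Y)\to\BR$ has mean zero on $V_N$, then $\|f\|^2\le\frac{4L^2}\kappa\CE(f)$.
\end{lem}

\begin{proof}
Let $F_t$ be the mean of $f$ on $V_t$. Let $g$ be the function equal to $f-F_t$ on $V_t$, and put $\gamma_t=\sum_{x\in V_t}g(x)^2$. Write $\CE_t$ for the part of $\CE$ coming from layer $t$, and set
$$Q_t=\CE_t(f)-\frac{(F_{t+1}-F_t)^2}{r_t}.$$
We claim that $Q_t\ge0$ for all $t$, and that
\begin{equation}\label{transverse}
\sum_{t\le N}\gamma_t\le8w_*^2\sum_{t<N}Q_t.
\end{equation}
In a layer which is not a copy of some $\sP_w$, vertices on the same side have the same degree. The cross term in the expansion of $\CE_t(f)$ then vanishes, and $Q_t=\CE_t(g)\ge0$. We now go through the four types of pieces.

Suppose that layer $t$ is $\sP_w$. Then
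$$F_{t+1}-F_t=\sum_{i=1}^{w-1}\frac{(w-i)\big(f(b_i)-f(a_i)\big)+i\big(f(b_{i+1})-f(a_i)\big)}{w(w-1)}.$$
This is a convex combination of the increments of $f$ along the edges, with coefficients at most $1/w$. So $(F_{t+1}-F_t)^2\le\CE_t(f)/w$, that is, $Q_t\ge\frac12\CE_t(f)$. By \eqref{poincare},
$$\gamma_t+\gamma_{t+1}\le\min_c\sum_{x\in V_t\cup V_{t+1}}(f(x)-c)^2\le w^2\CE_t(f)\le2w^2Q_t.$$

If layer $t$ is $\sZ_w$, then \eqref{poincare} applied to $g$ gives $\gamma_t+\gamma_{t+1}\le w^2Q_t$.

If layer $t$ is $\sM_w$, then the preceding layer is $\sP_w$ or $\sZ_w$, and
$$\gamma_{t+1}\le2\gamma_t+2\CE_t(g)\le4w^2Q_{t-1}+2Q_t.$$

Suppose finally that layers $t$ and $t+1$ form $\sZ_{w,m}$. This graph is the union of $m$ edge-disjoint cycles of length $4w$, each containing $V_t\cup V_{t+2}$. Let $\Gamma$ be one of them, $\CE_\Gamma$ its energy form, and $c$ the mean of $g$ on $\Gamma$. Since $g$ sums to zero on $V_t\cup V_{t+2}$, which is half of $\Gamma$, Cauchy--Schwarz gives $4wc^2\le\frac12\sum_\Gamma g^2$. By \eqref{poincare},
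$$\sum_\Gamma g^2\le2\sum_\Gamma(g-c)^2\le8w^2\CE_\Gamma(g).$$
Summing over the cycles yields $\gamma_t+\gamma_{t+1}+\gamma_{t+2}\le8w^2(Q_t+Q_{t+1})$.

Adding these inequalities over all the pieces proves \eqref{transverse}. As $F_N=0$ and $8w_*^2\le4L^2/\kappa$, Lemmas \ref{hardy} and \ref{profile} now give
\[
\|f\|^2=\sum_{t<N}v_tF_t^2+\sum_{t\le N}\gamma_t\le\frac{4L^2}\kappa\sum_{t<N}\left(\frac{(F_{t+1}-F_t)^2}{r_t}+Q_t\right)=\frac{4L^2}\kappa\CE(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Let $\hat Y$ be the double of $Y$ along $V_N$. Applying Lemma \ref{dirichlet} to both halves, we find that $\CE(f)\ge\frac\kappa{4L^2}\|f\|^2$ on a hyperplane. Hence $\lambda_1(\hat Y)\ge\kappa/(4L^2)$.

The two end levels of $\hat Y$ have three vertices each. Let $X$ be the tower obtained by placing $k$ copies of $\hat Y$ in a row and joining consecutive copies by $\sM_3$ if $d=3$, and by $\sZ_3$ if $d\ge4$. It is planar, and its diameter is at least $2kN$, which suffices by Lemma \ref{profile}. It is obtained by adding edges to $k$ disjoint copies of $\hat Y$, so $\lambda_k(X)\ge\lambda_1(\hat Y)$. If $d=3$, then every level which meets two layers meets a matching, so the degree is at most $3$. If $d\ge4$, the degree is at most $4$ when $I=0$, and at most $4m_I\le d$ when $I>0$.

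Suppose now that $d\ge7$. Add to each level the cycle which runs along its circle. The two ends become triangular faces, and each layer $\sZ_w$ becomes a triangulated annulus. In a layer $\sP_w$ one quadrilateral remains, and we add its diagonal $a_{w-1}b_1$. In each layer of $\sZ_{w,m}$ there remain $w$ quadrilaterals. We add a diagonal to each, all slanted the same way, so that no vertex gains more than one edge in that layer. The result is a triangulation of $\BS^2$. No level meets two layers of type $\sP$, so the degree is at most $7$ when $I=0$, and at most $4m_I+4\le d$ when $I>0$. The eigenvalues have not decreased. Every new edge joins vertices in the same or in consecutive levels, so the diameter is still at least $2kN$.
\end{proof}

\section{}

In this last section we prove Theorem \ref{mix}, so $W=\log(dD)$. Let $P$ be the transition operator of the lazy walk, which stays put with probability $\frac12$. Let $\pi(x)=\deg(x)/(2|E(X)|)$ be its stationary measure, and $H_z$ the hitting time of a vertex $z$. The standard facts on random walks used below can be found in \cite[Chapters 9, 10 and 12]{LPW}.

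\subsection{}
We begin with the lower bound. It holds in any proper minor-closed class, with $C$ depending on the class.

\begin{prop}\label{mixlow}
If $X$ is planar, of degree at most $d$ and diameter at least $D$, then $\tau(X)+D\ge D^2/(W+C\sqrt W)$.
\end{prop}

\begin{proof}
We may assume that $t=\tau(X)\le D^2$. The spectral gap of $P$ is at most $\lambda_1(X)$, and its reciprocal is $\lesssim t$. So \eqref{klpt} gives $|E(X)|\lesssim\vol X\lesssim dt$.

Take two vertices at distance $D$. The distance $\delta$ from one of them satisfies $\pi(\delta\ge D/2)\ge\frac12$. The ball $S=\{\delta\le\sqrt t\}$ has at least $\sqrt t$ vertices, so $1/\pi(S)\lesssim d\sqrt t\le dD$.

Let $x_0,\dots,x_t$ be the walk started from $\pi$, and put
$$M=\sum_{i<t}\big(\delta(x_{i+1})-P\delta(x_i)\big),\qquad M'=\sum_{i<t}\big(\delta(x_i)-P\delta(x_{i+1})\big).$$
Since $|P\delta-\delta|\le\frac12$, we have
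$$M-M'=(\delta+P\delta)(x_t)-(\delta+P\delta)(x_0)\ge2\delta(x_t)-2\delta(x_0)-1.$$
The terms of $M$ are martingale differences, bounded by $\frac32$ and with conditional variance at most $\frac12$. Given $x_0$, the event $M>2\sqrt t$ thus has probability at most $\frac18$, by Chebyshev's inequality. The event $\delta(x_t)\ge D/2$ has conditional probability at least $\frac14$, by the choice of $t$. Hence, with $a=D-5\sqrt t$,
$$\BP(M'\le-a)\ge\pi(S)/8.$$
By reversibility, $M'$ has the same law as $M$. Freedman's inequality \cite{Freedman} bounds either tail at $a>0$ of a martingale with increments bounded by $c$ and total conditional variance at most $v$ by $\exp(-a^2/(2v+2ca/3))$. So if $a>0$, then
$$\BP(M'\le-a)\le\exp\left(-\frac{a^2}{t+a}\right),$$
and therefore $a^2\le(t+D)(W+C)$. Whatever the sign of $a$, we get $D\le\sqrt{t+D}\,(5+\sqrt{W+C})$, which implies the claim.
\end{proof}

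\subsection{}
Put $K=\lfloor\min\{W^{1/2},(D/W)^{1/3}\}\rfloor$. The hypothesis of Theorem \ref{mix} allows us to assume that $K$, and hence $W$, is large. The theorem follows from Proposition \ref{mixlow} and the next result.

\begin{prop}
If $K$ is large enough, then there is a series--parallel graph $X$ of degree at most $d$ and diameter at least $D$ with $\tau(X)\le(1+C/K)D^2/W$.
\end{prop}

\begin{proof}
Set
$$J=\lfloor(K-1)W\rfloor,\quad\ell=\left\lceil\frac D{2J}\right\rceil,\quad w=\left\lfloor\frac\ell{K\log\ell}\right\rfloor,\quad\rho_j=\left\lceil K\Big(1+\frac1K\Big)^j\right\rceil.$$
We have $\ell\ge D/(2KW)\ge K^2/2$, so $w\ge1$. Since $\log\ell\le W$ and $K^2\le W$, it follows that $w\ge D/(4W^3)$. As $W$ is large,
\begin{equation}\label{fits}
\rho_J\le2Ke^{J/K}\le2\sqrt W\,e^{-\sqrt W}dD\le w\lfloor d/2\rfloor.
\end{equation}

For $1\le u\le w$ take a binary tree with $u$ leaves and an extra edge at the top, so that the root has degree one. It has $2u-1$ edges, and we choose it of height $\lesssim\log\ell$. A {\em cable} with $u$ strands consists of two copies of this tree, with corresponding leaves joined by disjoint paths of length $\ell$, the {\em strands}. Its terminals are the two roots.

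For $1\le j\le J$ let $B_j$ be a parallel connection of at most $d/2$ cables with $\rho_j$ strands in total; this exists by \eqref{fits}. Call its terminals $z_{j-1}$ and $z_j$. Let $G_j$ be the series connection of $B_1,\dots,B_j$, and let $X$ consist of two copies of $G_J$ glued at $o=z_J$. Then $X$ is series--parallel, has degree at most $d$, and has diameter at least $2J\ell\ge D$.

The block $B_j$ has between $\rho_j\ell$ and $\rho_j(\ell+4)$ edges. Summing a geometric series we get
$$|E(G_j)|\le(1+C/K)K\ell\rho_j,\qquad|E(X)|\approx K\ell\rho_J.$$
Send a unit flow from $z_{j-1}$ to $z_j$, with $1/\rho_j$ through each strand. A tree edge carries at most $w/\rho_j$, and each route uses $\lesssim\log\ell$ tree edges. By Thomson's principle, the effective resistance between the terminals satisfies
$$\Omega_j\le\frac{\ell+Cw\log\ell}{\rho_j}\le(1+C/K)\frac\ell{\rho_j}.$$
Let $\sigma_j$ be the time the walk needs to get from $z_{j-1}$ to $z_j$. The commute time identity for the lazy walk on $G_j$ gives
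$$\BE\sigma_j\le4|E(G_j)|\,\Omega_j\le\theta,\qquad\text{where }\theta=(1+C/K)\,4K\ell^2.$$

We next bound the second moment of $\sigma_j$. From any vertex of $B_i$ the walk reaches $\{z_{i-1},z_i\}$ in expected time $\lesssim\ell^2$. Indeed, it leaves a strand in expected time at most $\ell^2$. From a tree vertex it reaches a terminal in expected time $\lesssim w\ell\log\ell\le\ell^2$, by the commute time identity in the cable. Consequently $\BE_xH_{z_j}\lesssim(j-i+1)\theta$ for $x\in B_i$ and $i\le j$, and
\begin{equation}\label{sum}
\sum_{x\in G_j}\deg(x)\,\BE_xH_{z_j}\lesssim\theta\ell\sum_{i\le j}(j-i+1)\rho_i\lesssim\theta K^2\ell\rho_j.
\end{equation}
Starting from $z_{j-1}$, the expected time spent at $x$ before $H_{z_j}$ is at most $2\Omega_j\deg(x)$. We have $\sigma_j^2\le2\sum_{0\le t<\sigma_j}(\sigma_j-t)$, so the Markov property and \eqref{sum} give
$$\BE\sigma_j^2\lesssim\Omega_j\,\theta K^2\ell\rho_j\lesssim K\theta^2.$$
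The $z_j$ are cut vertices. Hence, once the walk is at one of them, the remaining time to $o$ is stochastically dominated by a sum of independent copies of $\sigma_1,\dots,\sigma_J$. By the inequalities of Markov and Chebyshev, from any starting point we have with probability at least $\frac78$
$$H_o\le t_1=J\theta+C\sqrt{JK}\,\theta.$$

It remains to see how fast the walk mixes from $o$. By \eqref{sum} with $j=J$, we have $\BE_\pi H_o\lesssim K\theta$. The terms of the identity $\sum_{t\ge0}(P^t(o,o)-\pi(o))=\pi(o)\BE_\pi H_o$ are non-negative and non-increasing, because the walk is lazy. Therefore
$$4\|P^t(o,\cdot)-\pi\|_{TV}^2\le\frac{P^{2t}(o,o)}{\pi(o)}-1\le\frac{\BE_\pi H_o}{2t+1},$$
and $\|P^t(o,\cdot)-\pi\|_{TV}\le\frac18$ for all $t\ge t_2=CK\theta$. By the strong Markov property, $\tau(X)\le\lceil t_1+t_2\rceil$.

Finally, $K/J\le(1+C/K)/W\lesssim K^{-2}$ and $2J\ell\le D+2J\le(1+2/K^2)D$. We conclude that
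\[
\tau(X)\le\Big(1+\frac CK\Big)J\theta\le\Big(1+\frac CK\Big)(2J\ell)^2\frac KJ\le\Big(1+\frac CK\Big)\frac{D^2}W.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
N. Alon and V. Milman, {\em $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B 38 (1985).

\bibitem{BC}
I. Benjamini and N. Curien, {\em On limits of graphs sphere packed in Euclidean space and applications}, European J. Combin. 32 (2011).

\bibitem{Brooks}
R. Brooks, {\em A relation between growth and the spectrum of the Laplacian}, Math. Z. 178 (1981).

\bibitem{Freedman}
D. Freedman, {\em On tail probabilities for martingales}, Ann. Probab. 3 (1975).

\bibitem{KLPT}
J. Kelner, J. Lee, G. Price and S.-H. Teng, {\em Metric uniformization and spectral bounds for graphs}, Geom. Funct. Anal. 21 (2011).

\bibitem{KKMM}
J. Kennedy, P. Kurasov, G. Malenov\'a and D. Mugnolo, {\em On the spectral gap of a quantum graph}, Ann. Henri Poincar\'e 17 (2016).

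\bibitem{KS}
B. Kolbe and J. Spalding-Jamieson, {\em On eigenvalue bounds for bounded genus graphs and minor-free graphs}, arXiv:2608.27179 (2026).

\bibitem{LQ}
J. Lee and T. Qin, {\em A note on mixing times of planar random walks}, arXiv:1205.3980 (2012).

\bibitem{LPW}
D. Levin and Y. Peres, with contributions by E. Wilmer, {\em Markov Chains and Mixing Times}, second edition, AMS, 2017.

\bibitem{LS}
L. Louder and J. Souto, {\em Diameter and spectral gap for planar graphs}, arXiv:1204.4435 (2012).

\bibitem{LP}
R. Lyons and Y. Peres, {\em Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{LZ}
T. Lyons and W. Zheng, {\em A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988).

\bibitem{Mader}
W. Mader, {\em Homomorphieeigenschaften und mittlere Kantendichte von Graphen}, Math. Ann. 174 (1967).

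\bibitem{Miclo}
L. Miclo, {\em An example of application of discrete Hardy's inequalities}, Markov Process. Related Fields 5 (1999).

\bibitem{Muckenhoupt}
B. Muckenhoupt, {\em Hardy's inequality with weights}, Studia Math. 44 (1972).

\bibitem{PS}
Y. Peres and P. Sousi, {\em Total variation cutoff in a tree}, Ann. Fac. Sci. Toulouse Math. 24 (2015).

\bibitem{Peyre}
R. Peyre, {\em A probabilistic approach to Carne's bound}, Potential Anal. 29 (2008).

\bibitem{ST}
D. Spielman and S.-H. Teng, {\em Spectral partitioning works: planar graphs and finite element meshes}, Linear Algebra Appl. 421 (2007).

\end{thebibliography}
\end{document}
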